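# Necessary and sufficient conditions for asymptotically robust permutation tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chung and Romano showed that the permutation distribution of a studentized difference of asymptotically linear estimators is asymptotically standard normal. Their data are two i.i.d. samples whose proportions converge at rate $N^{-1/2}$ to a limit in $(0,1)$. We ask for which data this conclusion is true. For independent observations with arbitrary distributions and arbitrary sample sizes, we give three explicit conditions that are together necessary and sufficient. In particular, the rate condition is sharp. If either of the two conditions on heterogeneity fails, changing the variance estimator on an event of vanishing probability drives the type 1 error of the two-sided test to one along a subsequence. For a stationary Markov chain split into comparable parts, the conclusion holds if and only if the chain is ergodic and has a square-integrable transition density. No mixing rate or reversibility is assumed.

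*AMS subject classifications.* Primary 62E20; secondary 62G10, 60J05.

*Key words.* Contiguity, heterogeneous observations, Markov chain, permutation test, studentization.

## 1. Introduction

Let $Z_1,\ldots,Z_N$ be observations in a standard Borel space $\mathcal X$, and write $Z=(Z_1,\ldots,Z_N)$. The first $m$ observations form one sample and the other $n=N-m$ form a second. Limits are taken as $N\to\infty$, with $m\wedge n\to\infty$. Given estimators $\hat\theta_r$ and scale estimators $\hat\sigma_r$ for samples of size $r$, the two samples are compared through

$$
S(Z)=\frac{\hat\theta_m(Z_1,\ldots,Z_m)-\hat\theta_n(Z_{m+1},\ldots,Z_N)}{\{\hat\sigma_m^2(Z_1,\ldots,Z_m)/m+\hat\sigma_n^2(Z_{m+1},\ldots,Z_N)/n\}^{1/2}},
$$

with $S=0$ if the denominator vanishes. Let $\Pi$ be a uniform random permutation, independent of $Z$, and put $Z_\Pi=(Z_{\Pi(1)},\ldots,Z_{\Pi(N)})$. The permutation test takes its critical value from

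$$
\hat R(t)=\Pr\{S(Z_\Pi)\le t\mid Z\}.
$$

The two-sided test uses $|S|$ in place of $S$. With randomization at ties, both tests have exact level for exchangeable data.

Equality of two parameters does not imply exchangeability, and unstudentized permutation tests can then have the wrong limiting level (Romano [20]). Neuhaus [16] and Janssen [12] showed in specific problems that studentization repairs this. Chung and Romano [5, Theorem 2.2] proved a general theorem. They take independent i.i.d. samples from $P$ and $Q$, with

$$
m/N-p=O(N^{-1/2}),\qquad 0<p<1, \tag{1.1}
$$

and estimators that are asymptotically linear, with consistent scale estimators, under $P$, $Q$ and $pP+(1-p)Q$. Their conclusion is

$$
\sup_t|\hat R(t)-\Phi(t)|\to0\quad\text{in probability}. \tag{1.2}
$$

The estimators enter only through their behavior under i.i.d. sampling, and no smoothness is required.

Later work covers vector parameters (Chung and Romano [6]), prepivoted statistics (Fogarty [8]) and slower rates of convergence (Bertanha and Chung [2]). In these general results each sample is still i.i.d. Other designs have been treated for particular statistics. Examples are means of nonidentically distributed variables [12], quantiles in factorial designs (Ditzhaus, Fried and Pauly [7]) and autocorrelations of time series (Romano and Tirlea [21]).

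The aim here is to keep the full class of estimators of [5] and replace the assumptions on the data by necessary and sufficient ones. Section 2 does this for all independent arrays and all sample sizes. Section 3 does it for stationary Markov chains, and also treats $k$ samples and almost sure convergence. Section 4 isolates the tools, and the proofs are in the Appendix.

As in [5], the argument rests on contiguity of a permuted sample to an i.i.d. sample. For independent observations, Han and Niles-Weed [10, 11] and Liang and Han [15] bound the $\chi^2$ divergence between these laws, and we use their framework. Such bounds give sufficient conditions for contiguity, whereas a characterization also needs converses. For dependent observations, the closest work we know concerns the broken sample problem for independent pairs, where square integrability of a joint density also plays the central role (Bai and Hsing [1]; Jiao, Wu and Xu [13]).

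## 2. Studentized two-sample test for independent observations

Call the pair $(\hat\theta,\hat\sigma)$ *linear at* a distribution $P_*$ if, for $r\in\{m,n\}$ and $V_1,\ldots,V_r$ i.i.d. $P_*$,

$$
\frac{\sqrt r\,(\hat\theta_r-\theta)}{\sigma}=\frac1{\sqrt r}\sum_{i=1}^r f(V_i)+o_P(1),\qquad \frac{\hat\sigma_r}{\sigma}=1+o_P(1). \tag{2.1}
$$

Here $\sigma>0$, $\int f\,dP_*=0$ and $\int f^2\,dP_*=1$. All of these objects may depend on $N$, provided that

$$
\int f^2\,1\{f^2>\varepsilon(m\wedge n)\}\,dP_*\to0\quad\text{for every }\varepsilon>0. \tag{2.2}
$$

For fixed $P_*$ and $f$, condition (2.2) is automatic, and (2.1) is the hypothesis that [5] imposes at the mixture. The estimators need not be symmetric in their arguments. We assume throughout that at least one linear pair exists, as is the case for every fixed nondegenerate $P_*$.

Say that the data have **property $\mathsf L(P_*)$** if (1.2) holds for every pair that is linear at $P_*$.

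Now let the $Z_i$ be independent, with laws $P_i$ that may depend on $N$. Put

$$
\bar P_N=\frac1N\sum_{i=1}^NP_i,\qquad p_i=\frac{dP_i}{d\bar P_N},\qquad A_{ij}=\frac1N\int p_ip_j\,d\bar P_N .
$$

The matrix $A$ is the overlap matrix of [10, 15]. It is positive semidefinite and doubly stochastic. Write $A(I,J)=\sum_{i\in I,j\in J}A_{ij}$. The notation $\mu\triangleleft\nu$ means that the sequence $\mu$ is contiguous to the sequence $\nu$, that is, $\nu(E_N)\to0$ implies $\mu(E_N)\to0$.

**Theorem 2.1.** *Independent observations have property $\mathsf L(P_*)$ if and only if the following three conditions hold.*

**(A)** $\bar P_N^{\,N}\triangleleft P_*^N$.

**(B)** $\sum_{i,j}A_{ij}^2=O(1)$.

**(C)** *There is $c>0$ such that, for all large $N$ and all $I\subset\{1,\ldots,N\}$ with $1/c\le|I|\le N/2$,*

$$
\frac{m\wedge n}{N}+\frac{A(I,I^c)}{|I|}\ge c .
$$

**Remark 2.1.** Condition (A) involves only i.i.d. laws, and it is void if $P_*=\bar P_N$. Condition (B) limits the total heterogeneity. Condition (C) is void for comparable sample sizes. Otherwise it excludes a large group of observations that can be told apart from the rest almost perfectly.

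Conditions (B) and (C) also decide whether the level of the test can be guaranteed.

**Theorem 2.2.** *Let the observations be independent, let $(\hat\theta,\hat\sigma)$ be linear at $P_*$, and fix $\alpha\in(0,1)$.*

(i) *Assume* (A)–(C). *If $S(Z)\Rightarrow N(0,1)$, the one-sided and two-sided permutation tests have limiting rejection probability $\alpha$. If $S(Z)\Rightarrow N(\delta,1)$, the one-sided test has limiting power $1-\Phi(z_{1-\alpha}-\delta)$.*

(ii) *Assume that* (B) *or* (C) *fails and that $S(Z)\Rightarrow N(0,1)$. Then $\hat\sigma$ can be modified so that the pair remains linear at $P_*$ and $S(Z)$ is unchanged with probability tending to one, while the rejection probability of the two-sided permutation test has upper limit $1$.*

Thus, under (A)–(C), the permutation test is valid whenever the normal approximation to $S(Z)$ is, and it is also exact under exchangeability.

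**Example 2.1 (Two i.i.d. samples).** Let the samples come from fixed laws $P\ne Q$. Suppose $m/N\to p$, and take $P_*=pP+(1-p)Q$. The rank of $A$ is at most two, so (B) holds. Since

$$
NA_{ij}\ge\Big(\int\sqrt{dP_i\,dP_j}\Big)^2, \tag{2.3}
$$

(C) holds for all sample sizes unless $P\perp Q$. If $P\perp Q$, it holds exactly when $0<p<1$.

Suppose that $0<p<1$, or that $p=0$ and $\chi^2(P\|Q)<\infty$. Then $\chi^2(\bar P_N\|P_*)$ is a finite multiple of $(m/N-p)^2$. Hence (A) holds if $m/N-p=O(N^{-1/2})$. This recovers the theorem of [5] and extends it to $p=0$ when $m=O(\sqrt N)$. Neither rate can be improved; see Remark 4.1.

If linearity holds at $P_*=\bar P_N$ and $P,Q$ are not mutually singular, no condition on the sample sizes is needed.

**Example 2.2 (A different law for every observation).** Suppose that all $P_i$ have densities $q_i$ bounded by one integrable function $q$. Then

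$$
\sum_{i,j}A_{ij}^2\le\operatorname{tr}A=\int\frac{\sum_iq_i^2}{\sum_iq_i}\le\int q ,
$$

so (B) holds. This covers normal observations whose means and variances vary arbitrarily in a compact subset of $\mathbb R\times(0,\infty)$. By (2.3), such data have property $\mathsf L(\bar P_N)$ for all sample sizes.

**Example 2.3 (A sharp threshold).** Let $Z_i$ be uniform on $[0,1]$ with probability $1-\varepsilon_N$, and otherwise uniform on $[(i-1)/N,i/N]$. Then $\bar P_N$ is uniform and $A_{ij}=(1-\varepsilon_N^2)/N+\varepsilon_N^2\,1\{i=j\}$. So $\sum A_{ij}^2=1+(N-1)\varepsilon_N^4$, and $\mathsf L(\bar P_N)$ holds if and only if $\varepsilon_N=O(N^{-1/4})$.

## 3. Generalizations

### 3.1. Markov samples

A stationary Markov chain with marginal $P$ is called *square integrable* if two consecutive observations have a joint density $k\in L^2(P\times P)$ with respect to $P\times P$.

**Theorem 3.1.** *Assume that $m/N$ is bounded away from $0$ and $1$.*

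(i) *For each $N$, let $Z$ consist of the first $N$ terms of a stationary Markov chain with nondegenerate marginal $P$. Then $\mathsf L(P)$ holds if and only if the chain is ergodic and square integrable.*

(ii) *Let the two samples come from independent stationary, ergodic, square-integrable chains with marginals $P$ and $Q$. Then $\mathsf L(P_*)$ holds whenever* (A) *holds with $\bar P_N=(mP+nQ)/N$. In particular, it holds for $P_*=pP+(1-p)Q$ under* (1.1).

The estimators are still examined only under i.i.d. sampling. If $\hat\sigma^2$ is a long-run variance estimator for which $S(Z)\Rightarrow N(0,1)$, the conclusions of Theorem 2.2(i) follow. Irreducible finite chains are covered. So is the Gaussian autoregression with coefficient $\rho\in(-1,1)$, for which $\|k\|_2^2=(1-\rho^2)^{-1}$.

**Example 3.1 (Fast mixing is not enough).** At each time, let a chain repeat its value with probability $1/2$ and otherwise draw a new $N(0,1)$ value. This chain is reversible and uniformly ergodic, but not square integrable. Let $m=n$, and let $S$ be Welch's statistic computed from the distinct values in each sample. For continuous i.i.d. data this is the ordinary Welch statistic, and for the chain $S(Z)\Rightarrow N(0,1)$.

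A run of equal values misses a given permuted sample with limiting probability $\sum_{j\ge1}4^{-j}=1/3$. So half of the distinct values in each permuted sample are shared with the other, and these cancel to first order. Given the runs and two independent permutations, the two numerators are jointly normal and asymptotically uncorrelated. By Hoeffding's criterion [5, Theorem 5.1], the permutation limit is $N(0,1/2)$. The one-sided $5\%$ test therefore rejects with limiting probability about $0.12$.

### 3.2. The $k$-sample test

Split the data into a fixed number $k$ of samples, of sizes $n_1,\ldots,n_k\to\infty$. The statistic of [5, Theorem 3.1] can be written as

$$
T=\min_t\sum_{i=1}^k n_i(\hat\theta_{n_i}-t)^2/\hat\sigma_{n_i}^2 ,
$$

where the $i$th term uses the $i$th sample.

**Theorem 3.2.** *Assume* (2.1) *for $r=n_1,\ldots,n_k$, and* (2.2) *with $\min_i n_i$ in place of $m\wedge n$. Let the observations be independent and satisfy* (A)–(C), *with $N-\max_in_i$ in place of $m\wedge n$. Then the permutation distribution of $T$ converges weakly, in probability, to $\chi^2_{k-1}$.*

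### 3.3. Almost sure convergence

Contiguity transfers only statements that hold in probability. In the setting of [5], almost sure expansions, such as Bahadur representations, can be transferred as well.

**Theorem 3.3.** *Let the samples be initial segments of independent i.i.d. sequences from $P$ and $Q$, and assume* (1.1). *Suppose that, for fixed $f,\theta,\sigma$, both remainders in* (2.1) *tend to zero almost surely as $r\to\infty$ along an i.i.d. sequence from $pP+(1-p)Q$. Then* (1.2) *holds almost surely.*

## 4. Four technical ingredients

Let $\mu_r$ denote the law of $(Z_{\Pi(1)},\ldots,Z_{\Pi(r)})$, and put $s=m\vee n$.

### 4.1. Reduction to contiguity

**Lemma 4.1.** *For data with any joint law, $\mathsf L(P_*)$ holds if and only if $\mu_s\triangleleft P_*^s$.*

The "if" part follows the argument of [5]. The converse uses the following device. Choose constants $M_N$ so large that $\sqrt s/M_N$ times the numerator of $S(Z_\Pi)$ tends to zero in probability. To *inflate* a pair on events $E_N\subset\mathcal X^s$ is to redefine $\hat\sigma_s=M_N$ on $E_N$. After inflation,

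$$
\Pr\{|S(Z_\Pi)|\le\varepsilon\}\ge\mu_s(E_N)-o(1)\quad\text{for every }\varepsilon>0. \tag{4.1}
$$

### 4.2. A second moment bound

For independent observations, put $B_{ij}=A_{ij}-1/N$ and

$$
h^2=\sum_{i,j} B_{ij}^2=\sum_{i,j} A_{ij}^2-1 .
$$

The matrix $B$ is positive semidefinite, has zero row sums, and has operator norm $\|B\|\le1$.

**Lemma 4.2.** *For every $\vartheta<1$ there is $C_\vartheta$ such that, whenever $(r/N)\|B\|\le\vartheta$,*

$$
\int\Big(\frac{d\mu_r}{d\bar P_N^{\,r}}\Big)^2d\bar P_N^{\,r}\le C_\vartheta\exp(C_\vartheta h^2).
$$

This belongs to the family of bounds in [10, 11, 15], and we include a proof of the version needed here. The orthogonal expansion, its complex Gaussian representation and the use of centered symmetric polynomials come from [10]. We combine them with the Gaussian transportation inequality.

### 4.3. Separation from product measures

**Lemma 4.3.** *Suppose that the observations are independent and that* (B) *or* (C) *fails. Fix finitely many sequences $\nu$ of product probability measures on $\mathcal X^s$. Then, along a subsequence, there are events $E_N$ with $\mu_s(E_N)\to1$ and $\nu(E_N)\to0$ for each of these $\nu$.*

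**Remark 4.1.** In Example 2.1, suppose that $\sqrt N|m/N-p|\to\infty$ along a subsequence, chosen to have distinct values of $s$. Pick a set $F$ with $P(F)\ne Q(F)$. Let $E_N$ be the event that the empirical frequency of $F$ is within $\frac12|\bar P_N(F)-P_*(F)|$ of $\bar P_N(F)$.

By Chebyshev's inequality and (A.3) below, $\mu_s(E_N)\to1$. Under every fixed i.i.d. law, the probability of $E_N$ tends to zero. Inflation on $E_N$ therefore preserves all the assumptions that [5] makes about the estimators. By (4.1), however, the two-sided test rejects a true null hypothesis with probability tending to one along the subsequence. So the rate in (1.1) is necessary.

### 4.4. An insertion inequality

Fix a law $P$. All densities in this subsection are with respect to $P$. A *configuration* is a finite multiset in $\mathcal X$, and $+$ denotes union. For a random configuration $\zeta$ with integrable intensity $\lambda$, let $D(\zeta)$ be its Kullback–Leibler divergence from the Poisson process with intensity $\lambda$.

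A *cluster* $\mathcal C$ is generated from an initial variable $Y$ in steps $t=1,\ldots,L$, where $L$ is a stopping time with finite mean. Given $Y$ and the earlier outcomes, step $t$ produces a point $W_t$ with subprobability density $q_t$, and otherwise a blank. Assume that $q_t$ vanishes wherever $\lambda$ does. Define

$$
\operatorname{cost}(\mathcal C)=E\sum_{1\le t\le t'\le L}\frac{q_t(W_{t'})}{\lambda(W_{t'})},
$$

where blanks contribute zero.

**Lemma 4.4.** (i) *If $\mathcal C$ is generated independently of $\zeta$, then $D(\zeta+\mathcal C)\le D(\zeta)+\operatorname{cost}(\mathcal C)$.*

(ii) *Suppose that $Y$ is a point of $\mathcal X$ with a density, called the root. Adding to $\zeta$ an independent Poisson$(v)$ number of independent copies of $\{Y\}+\mathcal C$ increases $D$ by at most $v\operatorname{cost}(\mathcal C)$.*

The proof recovers the cluster from the union one point at a time, in the spirit of Radhakrishnan's entropy proof of Brégman's theorem [19]. For a Markov chain, we insert regeneration cycles in an order that keeps $\lambda$ bounded below wherever it is needed.

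## 5. Conclusion

The theorem of Chung and Romano extends well beyond two i.i.d. samples, with no smoothness assumption on the estimators. Its exact range is given by (A)–(C) for independent data, and by ergodicity and square integrability for a stationary Markov chain split into comparable parts.

The necessity statements concern the whole class of linear pairs. A particular statistic, such as Welch's, may remain valid outside these conditions. For Markov data we have not treated $(m\wedge n)/N\to0$, and for two independent chains we have proved only sufficiency.

## Appendix: Proofs

We write $(N)_j=N(N-1)\cdots(N-j+1)$, and $C$ denotes a constant that may change from line to line. Contiguity is transitive and is preserved by finite products and Markov kernels. It follows from a bounded second moment of the likelihood ratio, and also from a bounded Kullback–Leibler divergence.

### A.1. Proof of Lemma 4.1

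We use the following consequence of Hájek's theorem [9]. Suppose that $\sum c_i=0$, $\sum c_i^2=1$, and that for every $\varepsilon>0$,

$$
\frac1N\sum y_j\to0,\qquad\frac1N\sum y_j^2\to1,\qquad\frac1N\sum y_j^2\,1\{y_j^2\max_ic_i^2>\varepsilon\}\to0. \tag{A.1}
$$

Then $\sum c_iy_{\Pi(i)}\Rightarrow N(0,1)$.

Assume $\mu_s\triangleleft P_*^s$. Each permuted sample is then contiguous to an i.i.d. sample from $P_*$. Put $y_j=f(Z_j)$. Let $c_i=(mn/N)^{1/2}/m$ for $i\le m$, and $c_i=-(mn/N)^{1/2}/n$ otherwise, so that $c_i^2\le1/(m\wedge n)$.

By (2.2), the three averages in (A.1) have the stated limits in probability for i.i.d. samples of size $m$ or $n$. By contiguity the same is true for each permuted sample, and hence for the pooled sample. Contiguity also transfers (2.1), which gives

$$
S(Z_\Pi)=(1+o_P(1))\Big\{\sum c_iy_{\Pi(i)}+o_P(1)\Big\}.
$$

By Markov's inequality, the error terms are also negligible conditionally on $Z$, in probability. Hájek's theorem, applied along almost surely convergent subsequences, yields (1.2).

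Conversely, suppose that $P_*^s(E_N)\to0$ but $\limsup\mu_s(E_N)>0$. Inflate any linear pair on $E_N$. It remains linear at $P_*$, and (4.1) contradicts (1.2). ∎

### A.2. Proof of Lemma 4.2

We may assume $\vartheta\ge1/2$. Constants in this proof depend only on $\vartheta$. Put $\rho=\vartheta^{-1/3}>1$ and $z=\rho r/N$, so that $z\|B\|\le\rho^{-2}$. Let $\xi=(\xi',\xi'')$ be standard normal in $\mathbb R^{2N}$, and set

$$
w=(zB/2)^{1/2}(\xi'+\mathrm i\xi'').
$$

Then $Ew_i\bar w_j=zB_{ij}$ and $\sum w_i=0$.

With $a_i=p_i-1$, the likelihood ratio equals $\sum_{T\subset\{1,\ldots,r\}}E\prod_{t\in T}a_{\Pi(t)}(x_t)$. Its terms are orthogonal. A term with $|T|=l$ has squared norm

$$
\frac{N^l}{(N)_l^2}\sum\prod_{t=1}^lB_{i_tj_t}=\frac{N^l\,l!}{(N)_l^2}\,z^{-l}E|e_l(w)|^2 .
$$

Here the sum runs over two $l$-tuples, each with distinct entries, and $e_l$ is the elementary symmetric polynomial. The equality is Wick's formula. Since $(r)_l/(N)_l\le(r/N)^l$, the second moment is at most

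$$
\sum_{l=0}^N\rho^{-l}\frac{N^l}{(N)_l}E|e_l(w)|^2. \tag{A.2}
$$

*High degrees.* Put $\delta=1-1/\rho$. Cauchy's estimate, the arithmetic–geometric mean inequality and $\sum w_i=0$ give

$$
|e_l(w)|^2\le\inf_{t>0}t^{-l}\Big(1+\frac{t|w|^2}N\Big)^N=\frac{N^N}{l^l(N-l)^{N-l}}\Big(\frac{|w|^2}N\Big)^l\le(N+1)\binom Nl\Big(\frac{|w|^2}N\Big)^l .
$$

So the terms of (A.2) with $l>\delta N$ total at most $(N+1)\rho^{-\delta N}Ee^{|w|^2}$. Moreover,

$$
Ee^{|w|^2}=\det(I-zB)^{-1}\le e^{C\operatorname{tr}B}\le e^{C\sqrt Nh}\le\rho^{\delta N/2}e^{C'h^2}.
$$

These terms therefore contribute at most $Ce^{Ch^2}$.

*Low degrees.* For $l\le\delta N$, the coefficient in (A.2) is at most one. These terms total at most

$$
\sum_lE|e_l(w)|^2=E\prod_i|1+w_i|^2 .
$$

For $x\in\mathbb C=\mathbb R^2$, let $\omega(x)=\log|x|^2$ if $|x|^2\ge1/\rho$, and $\omega(x)=\rho|x|^2-1-\log\rho$ otherwise. Then $\omega(x)\ge\log|x|^2$, and $\nabla\omega$ is $2\rho$-Lipschitz. Put

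$$
g(x)=\omega(1+x)-2\operatorname{Re}x,\qquad G(\xi)=\sum_ig(w_i).
$$

We have $\prod|1+w_i|^2\le e^G$, and $\nabla G$ has Lipschitz constant at most $\rho z\|B\|\le1/\rho$. The first inequality below is the dual form [3] of Talagrand's Gaussian transportation inequality [22]:

$$
\log Ee^G\le E\sup_y\{G(\xi+y)-|y|^2/2\}\le EG+\frac{E|\nabla G|^2}{2\delta}.
$$

The function $g$ is harmonic near zero, and $g(0)=0$, $\nabla g(0)=0$. Thus $g$ and $\nabla g$ average to zero over small circles about zero. Also $|g(x)|\le\rho|x|^2$ and $|\nabla g(x)|\le2\rho|x|$ everywhere. Since the law of $w_i$ is rotation invariant,

$$
|Eg(w_i)|\le CE|w_i|^4\le CB_{ii}^2,\qquad|E\nabla g(w_i)|\le CB_{ii},\qquad E|\nabla g(w_i)|^2\le CB_{ii}.
$$

Hence $EG\le Ch^2$. Next,

$$
|\nabla G|^2=\frac z2\sum_{i,j}B_{ij}\,\nabla g(w_i)\cdot\nabla g(w_j).
$$

In its expectation, the products of means contribute at most $C\sum B_{ii}^2$, because $\|B\|\le1$. By the Hermite expansion, the maximal correlation of $w_i$ and $w_j$ is $|B_{ij}|/\sqrt{B_{ii}B_{jj}}$. So each covariance is at most $C|B_{ij}|$ in absolute value. It follows that $E|\nabla G|^2\le Ch^2$. ∎

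### A.3. Proof of Lemma 4.3

Let $K(x,y)=N^{-1}\sum_ia_i(x)a_i(y)$. As an operator on $L^2(\bar P_N)$, it has the same nonzero eigenvalues as $B$. Also $K\ge-1$, $a_i\le N$ and $\sum_ia_i=0$. Under $\mu_r$, each coordinate has law $\bar P_N$ and each pair has density $1-K/(N-1)$. Consequently,

$$
\operatorname{Var}_{\mu_r}\sum_{t\le r}g_t(x_t)\le2\sum_{t\le r}\int g_t^2\,d\bar P_N. \tag{A.3}
$$

We first separate $\mu_s$ from $\bar P_N^{\,s}$.

*Failure of* (B). Pass to a subsequence with $h\to\infty$. Write $K_{tu}=K(x_t,x_u)$ and $T=N^{-1}\sum_{t\ne u}K_{tu}$. Under $\bar P_N^{\,s}$, the mean of $T$ is zero and its variance is at most $2h^2$. Under $\mu_s$, we have $ET=-h^2(s)_2/(N)_2$ and

$$
N^2ET^2=2(s)_2EK_{12}^2+4(s)_3EK_{12}K_{13}+(s)_4EK_{12}K_{34}.
$$

First, $EK_{12}^2\le Nh^2/(N-1)$. Second, three coordinates have density

$$
1-\frac{K_{12}+K_{13}+K_{23}}{N-1}+\frac2{(N)_3}\sum_ia_i(x_1)a_i(x_2)a_i(x_3).
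$$

Since $\sum_i\|Ka_i\|^2=N\operatorname{tr}B^3\le Nh^2$, this gives

$$
EK_{12}K_{13}=-\frac{\operatorname{tr}B^3}{N-1}+\frac2{(N)_3}\sum_i\int a_i(Ka_i)^2\,d\bar P_N\le\frac{2N^2h^2}{(N)_3}.
$$

Third, $\langle p_i,Kp_j\rangle=N(B^2)_{ij}$, and $B^2$ has zero row sums. Summing over distinct $i,j,k,l$,

$$
\frac{(N)_4}{N^2}EK_{12}K_{34}=\sum(B^2)_{ij}(B^2)_{kl}=h^4+2\operatorname{tr}B^4-6\sum_i(B^2)_{ii}^2\le h^4+2h^2 .
$$

As $(s)_4/(N)_4\le\{(s)_2/(N)_2\}^2$, we obtain $\operatorname{Var}_{\mu_s}T\le12h^2$. Since $s\ge N/2$, the events $E_N=\{T\le-h^2/10\}$ separate the two laws.

*Failure of* (C). Along a subsequence, $s/N\to1$ and there are sets $I$ with $|I|\to\infty$, $|I|\le N/2$ and $A(I,I^c)=o(|I|)$. Put $g=N^{-1}\sum_{i\in I}p_i\in[0,1]$. Then

$$
N\int g\,d\bar P_N=|I|,\qquad N\int g(1-g)\,d\bar P_N=A(I,I^c).
$$

Let $T=|I|^{-1/2}\sum_{t\le s}\{g(x_t)-|I|/N\}$. Under $\bar P_N^{\,s}$, its variance is at least $1/2-o(1)$, and the central limit theorem applies. On the other hand,

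$$
\operatorname{Var}\sum_{i=1}^Ng(Z_i)\le\sum_{i\in I}E(1-g(Z_i))^2+\sum_{i\notin I}Eg(Z_i)^2=A(I,I^c).
$$

By (A.3), the sum over the $N-s$ omitted observations has variance at most $2(N-s)|I|/N$. Hence $T\to0$ in $\mu_s$-probability. Take $E_N=\{|T|\le\varepsilon_N\}$, with $\varepsilon_N\to0$ slowly.

*Other product measures.* Let $\nu=\bigotimes_t\nu_t$. Let $\lambda_t$ be the density of the part of $\nu_t$ that is absolutely continuous with respect to $\bar P_N$. Put

$$
\Lambda=\prod_t\lambda_t(x_t),\qquad d=\sum_t\int(\sqrt{\lambda_t}-1)^2\,d\bar P_N .
$$

Then $\log\Lambda\le2\sum_t\{\sqrt{\lambda_t(x_t)}-1\}$. Under $\mu_s$, the right side has mean at most $-d$ and, by (A.3), variance at most $8d$. So for $y>0$,

$$
\mu_s(\log\Lambda>y)\le\frac{8d}{(y+d)^2}\le\frac2y .
$$

Let $b_N=\bar P_N^{\,s}(E_N)$. Remove from $E_N$ the set $\{\Lambda>b_N^{-1/2}\}$ and a $\bar P_N^{\,s}$-null set carrying the singular part of $\nu$. What remains has $\mu_s$-probability tending to one and $\nu$-probability at most $b_N^{1/2}$. Repeat this for each $\nu$. ∎

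### A.4. Proofs of Theorems 2.1 and 2.2

*Sufficiency in Theorem 2.1.* By (A) and Lemma 4.1, it is enough to prove $\mu_s\triangleleft\bar P_N^{\,s}$. Passing to subsequences, we may assume that $s/N$ converges. If the limit is below one, Lemma 4.2 applies.

Suppose that $s/N\to1$. After decreasing $c$, condition (C) gives $A(I,I^c)\ge2c|I|$ whenever $1/c\le|I|\le N/2$. Let $I$ be a largest set, possibly empty, with $|I|\le N/2$ and $A(I,I^c)\le c|I|$. Then $|I|<1/c$. Put $J=I^c$. We claim that, for large $N$,

$$
A(T,J\setminus T)\ge c|T|\qquad\text{for }T\subset J,\ 0<|T|\le|J|/2. \tag{A.4}
$$

If $|I\cup T|\le N/2$, maximality gives $A(I\cup T,J\setminus T)>c|I|+c|T|$, and we subtract $A(I,J\setminus T)\le c|I|$. Otherwise $|T|>N/2-1/c$, and $A(T,J\setminus T)\ge2c|T|-|I|\ge c|T|$.

The overlap matrix of $(P_j)_{j\in J}$ has entries

$$
A'_{jk}=\int\frac{p_jp_k}{\sum_{l\in J}p_l}\,d\bar P_N\ge A_{jk}.
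$$

The nonnegative differences $A'_{jk}-A_{jk}$ sum to $A(J,I)\le1$, so $A'$ satisfies (B). Cheeger's inequality [14] states that a symmetric stochastic matrix satisfying (A.4) has second eigenvalue at most $1-c^2/2$. Lemma 4.2 therefore applies to the whole array $(Z_j)_{j\in J}$. After shuffling, that array is contiguous to an i.i.d. sample from its average law.

Append independent observations from $P_i$, $i\in I$, to both samples and shuffle again. This gives $\mu_N\triangleleft\mu'$, where $\mu'$ has the following description. Generate a sample from $\bar P_N^{\,N}$ using i.i.d. uniform labels in $\{1,\ldots,N\}$, and condition on every label in $I$ appearing exactly once. The conditioning event has probability $e^{-|I|}+o(1)$, so $\mu'\le C\bar P_N^{\,N}$. Taking marginals gives $\mu_s\triangleleft\bar P_N^{\,s}$.

*Necessity in Theorem 2.1.* By Lemma 4.1, $\mu_s\triangleleft P_*^s$. Lemma 4.3 with $\nu=P_*^s$ gives (B) and (C).

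Let $\bar p$ and $p_*$ be densities of $\bar P_N$ and $P_*$, and put $H^2=\int(\sqrt{\bar p}-\sqrt{p_*})^2$. By Oosterhoff and van Zwet [18], $\bar P_N^{\,s}\triangleleft P_*^s$ holds if $sH^2=O(1)$ and $s\bar P_N(F_N)\to0$ for $F_N=\{\bar p\ge c_Np_*\}$, whenever $c_N\to\infty$.

Take $g=(\bar p-p_*)/(\bar p+p_*)$ and $\Delta=\int g^2(\bar p+p_*)\ge H^2$. The means of $\sum g(x_t)$ under $\mu_s$ and $P_*^s$ differ by $s\Delta$. Both variances are at most $2s\Delta$, by (A.3). So contiguity forces $sH^2\le s\Delta=O(1)$.

It follows that $sP_*(F_N)\le sH^2/(\sqrt{c_N}-1)^2\to0$. By contiguity, the number $T$ of coordinates in $F_N$ satisfies $\mu_s(T>0)\to0$. By (A.3) and the Cauchy–Schwarz inequality, $\mu_s(T>0)\ge ET/(2+ET)$. Hence $ET=s\bar P_N(F_N)\to0$. Thus $\bar P_N^{\,s}\triangleleft P_*^s$, and (A) follows because $N\le2s$. ∎

*Proof of Theorem 2.2.* In (i), the permutation critical values converge in probability to the normal ones by (1.2), and Slutsky's theorem applies.

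For (ii), apply Lemma 4.3 to $P_*^s$ and to the law of each observed sample of size $s$. Inflate on the resulting events, taking $E_N$ empty off the subsequence. Linearity is preserved, and $S(Z)$ changes with vanishing probability. By (4.1), the critical value tends to zero in probability along the subsequence. Since $S(Z)\Rightarrow N(0,1)$, the two-sided rejection probability tends to one there. ∎

### A.5. Proof of Lemma 4.4

For an auxiliary variable $X$, let $D(\zeta\mid X)$ be the expected divergence of the conditional law of $\zeta$ from the Poisson law with the *unconditional* intensity $\lambda$. We prove that, if the cluster is generated independently of $(\zeta,X)$,

$$
D(\zeta+\mathcal C\mid X,Y)\le D(\zeta\mid X)+\operatorname{cost}(\mathcal C). \tag{A.5}
$$

By convexity this implies (i). Assume that the right side is finite, and let $\lambda'\ge\lambda$ be the intensity of $\zeta+\mathcal C$. With respect to $\sum_jP^j/j!$, the Poisson law has density $\pi_\lambda(\zeta)=e^{-\int\lambda}\prod_{x\in\zeta}\lambda(x)$.

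Consider a second experiment. It starts from a Poisson configuration of intensity $\lambda'$, independent of $(X,Y)$, and draws a cluster out of it under the same stopping rule. At step $t$, each remaining point $x$ has weight $q_t(x)/\lambda(x)$, and a blank has weight $1-\int q_t$. One outcome is chosen with probability proportional to its weight. Let $G_t$ be the total weight. If the procedure gets stuck or never stops, assign it a dummy outcome.

By the Mecke formula, the likelihood ratio of the true experiment to the second, for the outcomes and the leftover configuration $\zeta$, is

$$
\frac{p(\zeta\mid X)}{\pi_\lambda(\zeta)}\cdot\frac{\pi_\lambda(\zeta+\mathcal C)}{\pi_{\lambda'}(\zeta+\mathcal C)}\cdot\prod_{t\le L}G_t,
$$

where $p(\cdot\mid X)$ is the conditional density of $\zeta$. By the data processing inequality, its expected logarithm bounds the left side of (A.5).

The first factor contributes $D(\zeta\mid X)$. The second contributes $\int\{\lambda'-\lambda-\lambda'\log(\lambda'/\lambda)\}\,dP\le0$. For the third,

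$$
\log G_t\le G_t-1=\Big\{\sum_{x\in\zeta}\frac{q_t(x)}{\lambda(x)}-\int q_t\,dP\Big\}+\sum_{t\le t'\le L}\frac{q_t(W_{t'})}{\lambda(W_{t'})}.
$$

Given $Y$ and all the outcomes, the term in braces has mean zero and absolute mean at most two. Summing over $t\le L$ proves (A.5).

For (ii), apply (A.5) successively to $J$ clusters, each present with probability $v/J$. The initial variable records presence and the root. Intensities only increase, so the total cost is at most $v\operatorname{cost}(\mathcal C)$.

Now consider the joint law of the configuration of roots and the configuration of all other points. Its divergence from the product of the law of the roots and the Poisson law with the intensity of the other points is at most $D(\zeta)+v\operatorname{cost}(\mathcal C)$. As $J\to\infty$, both laws converge in total variation, and the roots become a Poisson process. Use lower semicontinuity of the divergence and merge the two configurations. ∎

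### A.6. Proof of Theorem 3.1

**Step 1: Regeneration.** Assume only that the chain is ergodic and has a transition density $k$ with respect to $P$. Write $k_d$ for the $d$-step density. *Retain* each time independently with probability $\beta\in(0,1)$. The retained values form a stationary chain with transition density

$$
\tilde k=\sum_{d\ge1}\beta(1-\beta)^{d-1}k_d .
$$

Its operator $\tilde K$ has the same invariant functions as the original operator, so it is ergodic.

The maps $x\mapsto(k\wedge1)(x,\cdot)$ and $y\mapsto(k\wedge1)(\cdot,y)$ take values in the separable space $L^2(P)$, and their inner product has positive integral. Choose points in the supports of their laws with positive inner product, and take preimages of small balls. This gives sets $F,F'$ of positive measure such that $k_2$ is bounded below on $F\times F'$. Put $\nu=1_{F'}/P(F')$ and $a=\delta1_F$, with $\delta>0$ so small that $a(x)\nu(y)\le\beta(1-\beta)k_2(x,y)$. Write $\bar a=\int a\,dP$.

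Apply Nummelin's splitting [17]. At a retained value $x$, end the current cycle with probability $a(x)$. In that case the next retained time is two steps later, and its value has density $\nu$. Otherwise draw the next gap and value from the residual law.

After an initial segment of duration $\tau$, the process consists of i.i.d. cycles, independent of that segment. By ergodicity, the initial segment and the cycles are finite. Within a cycle, the retained values move according to the subprobability density $g=\tilde k-a\otimes\nu$, with operator $G$.

Since $G^*1=1-\bar a\nu$, the sequence of retained values in a cycle has density

$$
\bar a^{-1}(1-G^*1)(x_1)\,g(x_1,x_2)\cdots g(x_{j-1},x_j)\,(1-G1)(x_j).
$$

Thus its points have constant intensity $1/\bar a$. Seen from one of its points, a cycle continues forward and backward as independent killed chains with kernels $G$ and $G^*$. By Wald's identity, its duration $\ell$ has mean $1/(\bar a\beta)$.

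Let $g_d$ be the kernel of $G^d$, and let $U$ be the operator with kernel

$$
u(x,y)=\sum_{d\ge1}\{g_d(x,y)+g_d(y,x)\}.
$$

Ordered pairs of different points in a cycle have intensity $u/\bar a$. So if $\Sigma(f)$ denotes the sum of $f$ over the retained points of a cycle, then for $f,f'\ge0$,

$$
\bar a\,E\Sigma(f)\Sigma(f')=\langle f,f'\rangle+\langle f,Uf'\rangle. \tag{A.6}
$$

**Step 2: A Poisson number of cycles.** Now assume $k\in L^2$. Then $G$ is a Hilbert–Schmidt contraction. If $Gf=\omega f$ with $|\omega|=1$, then $|f|\le G|f|\le\tilde K|f|$, and integration forces equality throughout. So $|f|$ is constant, and it must be zero because $G1=1-a$.

Therefore $\|G^d\|$ decays geometrically, and $u\in L^2(P\times P)$. The number of points in a cycle has a geometric tail. The gaps are geometric as well, so $E\ell^2<\infty$.

*Observe* each retained point independently with probability $\beta$. Let $\eta$ consist of the observed points in a Poisson$(v)$ number of cycles. Its intensity is $\kappa=v\beta/\bar a$. We claim that

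$$
\sup_{v>0}D(\eta)<\infty. \tag{A.7}
$$

Within a cycle, the observed points move according to $\gamma=\sum_d\beta(1-\beta)^{d-1}g_d$. Both $\gamma$ and its transpose are bounded by $u$.

Put $b=2\|U\|+1$, and define

$$
\Omega_0=\mathcal X,\qquad\Omega_{j+1}=\{U1_{\Omega_j}>b\}.
$$

These sets decrease, and Chebyshev's inequality gives $P(\Omega_{j+1})\le P(\Omega_j)/4$. Let $\phi_j(x)$ and $\phi_j^*(x)$ be the probabilities that the forward and backward continuations from $x$ have no observed point in $\Omega_j$. By Jensen's inequality,

$$
\phi_j(x)\phi_j^*(x)\ge(1-\beta)^{U1_{\Omega_j}(x)}\ge c:=(1-\beta)^b\qquad(x\notin\Omega_{j+1}). \tag{A.8}
$$

Say that a cycle has *type $j$* if exactly one of its observed points lies in $\Omega_j$, and that point is outside $\Omega_{j+1}$. Take that point as the root. A cycle has at most one type. *Reserve* each cycle that has a type, independently with probability $1/2$.

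Let $\eta_j$ collect the observed points of the reserved cycles of type $j$, and let $\eta_*$ collect those of the unreserved cycles. These configurations are independent, and their union is $\eta$. We insert them in the order $\eta_0,\eta_1,\ldots$, with $\eta_*$ last.

By (A.8), the roots of $\eta_j$ have intensity at least $\kappa c/2$ on $\Omega_j\setminus\Omega_{j+1}$. Hence $\eta_0+\cdots+\eta_{j-1}$ has intensity at least $\kappa c/2$ outside $\Omega_j$. Generate a cycle of $\eta_j$ from its root, first forward and then backward, each direction ending with a blank. A forward step from $x$ has density

$$
\gamma(x,y)\,1\{y\notin\Omega_j\}\,\phi_j(y)/\phi_j(x)\le u(x,y)/c,
$$

because $x\notin\Omega_{j+1}$. Backward steps obey the same bound and also vanish on $\Omega_j$.

After all the $\eta_j$ have been inserted, the intensity is at least $\kappa c/2$ almost everywhere. Generate a nonempty cycle of $\eta_*$ forward from its first observed point. Its law is the original one reweighted by a factor in $\{1/2,1\}$ and normalized. So a step from $x$ has density at most $2\gamma(x,\cdot)$.

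In every case a step from $x$ has $q_t/\lambda\le4u(x,\cdot)/(\kappa c^2)$, and each point starts at most two steps. Ordered pairs of observed points from a common cycle have intensity at most $\kappa u$. Lemma 4.4(ii), with lower semicontinuity for the limit $j\to\infty$, therefore gives

$$
D(\eta)\le\frac8{\kappa c^2}\iint u\cdot\kappa u\,dP\,dP=\frac{8\|u\|_2^2}{c^2}.
$$

This proves (A.7).

**Step 3: A fixed number of observations.** We show that $\mu_r\triangleleft P^r$ if $r\le\vartheta N$ for some $\vartheta<1$. Choose $\beta$ with $\beta^2>\vartheta$, and suppose $P^r(E_N)\to0$.

For a configuration $\xi$, let $\psi(\xi)$ be the probability that $r$ points drawn from it without replacement form an element of $E_N$. Set $\psi(\xi)=0$ if $\xi$ has fewer than $r$ points. Let $\xi_t$ consist of the observed points at times $1,\ldots,t$. Then $\mu_r(E_N)=E\psi(\xi_N)+o(1)$.

Fix $\varepsilon>0$. Let $\eta$ and $T$ be the observed points and the total duration of the first $M$ cycles, where $M$ is an independent Poisson variable with mean $(N-C_1\sqrt N)/E\ell$. For $C_1$ large, the event

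$$
\tau\le C_1,\qquad|T-ET|\le C_1\sqrt N/2
$$

has probability at least $1-\varepsilon$. On this event, for large $N$, the configuration $\xi_N$ is the union of the initial segment, $\eta$, and a final stretch of duration at most $2C_1\sqrt N$. We use three facts.

* On $\{\tau=t\}$, the subprobability law of the observed initial segment is dominated by the law of $\xi_t$.
* The process after time $\tau+T$ is independent of the past. Its law has bounded density $\nu(Z_1)1\{\text{time 1 is retained}\}/\beta$ with respect to the stationary law.
* We have $\Pr(T=t\mid\eta)\le C/\sqrt N$ for all $t$. Indeed, for some fixed duration, the number of cycles with that duration and no observed point is Poisson with mean of order $N$. It is independent of the collection of other cycles.

Summing over the $O(\sqrt N)$ possible values of $(\tau,T)$ gives

$$
E\psi(\xi_N)\le\varepsilon+C\max_{t,t'\le2C_1\sqrt N}E\psi(\xi_t+\eta+\xi'_{t'}), \tag{A.9}
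$$

where the three configurations are independent and $\xi'$ is a copy of $\xi$.

Insert $\xi_t$ and $\xi'_{t'}$ into $\eta$ by Lemma 4.4(i), with the observed times as the initial variable. Given these times, each expectation $Eq_i(W_j)$ is either $1$ or an inner product $\langle k_d,k_{d'}\rangle$, and so is at most $\|k\|_2^2$. There are $O(N)$ such terms, and $\kappa$ is of order $N$. By (A.7), $D(\xi_t+\eta+\xi'_{t'})$ is therefore bounded uniformly.

The corresponding Poisson process has constant intensity, so under it $E\psi\le P^r(E_N)\to0$. Hence the maximum in (A.9) tends to zero, and $\mu_r\triangleleft P^r$.

With Lemma 4.1, this proves sufficiency in (i). For (ii), there is $\vartheta<1$ such that, with probability tending to one, a random subset of size $s$ contains at most a fraction $\vartheta$ of each sample. Apply the result just proved to both chains. Then $\mu_s$ is contiguous to its counterpart for i.i.d. samples from $P$ and $Q$, and that counterpart is contiguous to $P_*^s$ by Section A.4.

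**Step 4: Necessity.** Suppose that $\mu_s\triangleleft P^s$, and take $\beta=1/3$. Since $s\ge N/2$, the configuration of points retained up to time $N$ is contiguous to that of a Binomial$(N,\beta)$ number of i.i.d. points from $P$.

A bounded invariant function is constant along the path. The law of large numbers, transferred by contiguity, shows that it is constant almost everywhere. So the chain is ergodic.

Suppose that $(Z_1,Z_2)$ charged a $P\times P$-null set. By the ergodic theorem, some retained pair would lie in that set with probability tending to one, contradicting contiguity. So a density $k$ exists, and Step 1 applies.

Let $f\in L^2(P)$ have mean zero, and let $R_t(f)$ be its sum over the retained times up to $t$. By contiguity, $R_t(f)/\sqrt t$ is tight. The same holds for the process started at a regeneration, whose law has bounded density with respect to the stationary law. For that process, choose $C$ such that $|R_t(f)|\le C\sqrt t$ with probability at least $1/2$ for every $t$.

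Stopping at the first cycle that starts with a large accumulated sum gives

$$
\Pr\Big\{\max_{\text{cycle starts }t\le N}|R_{t-1}(f)|>(x+C)\sqrt N\Big\}\le2\Pr\{|R_N(f)|>x\sqrt N\}.
$$

Since $E\ell<\infty$, the sum of $J$ independent copies of $\Sigma(f)$, divided by $\sqrt J$, is tight. By the converse to the central limit theorem, $E\Sigma(f)^2<\infty$. This is the type of converse studied by Chen [4].

The variable $\Sigma(1_F)$ has a geometric tail, since each visit to $F$ ends the cycle with probability $\delta$. Thus $\Sigma$ maps all of $L^2(P)$ into $L^2$. It is continuous into $L^1$, so by the closed graph theorem it is continuous into $L^2$. Hence $U$ is bounded, and (A.6) holds on $L^2(P)$.

Let $(e_i)$ be an orthonormal basis of the mean-zero functions. By the central limit theorem for regenerative processes, the variables $R_N(e_i)/\sqrt{\beta N}$ converge jointly to a centered Gaussian sequence with covariances $\delta_{ij}+\langle e_i,Ue_j\rangle$. For i.i.d. points the limiting covariances are $\delta_{ij}$.

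These two Gaussian laws are not mutually singular. Otherwise, events involving a slowly growing number of coordinates would contradict contiguity. By the Feldman–Hájek theorem, centered Gaussian sequences with covariances $I$ and $I+H$ are mutually singular unless $\sum H_{ij}^2<\infty$. So $\sum\langle e_i,Ue_j\rangle^2<\infty$.

As $U$ is bounded and the $e_i$ span a subspace of codimension one, $U$ is Hilbert–Schmidt. That is, $u\in L^2$. Finally, $0\le\beta k\le\tilde k\le u+a\otimes\nu$, so $k\in L^2$. ∎

### A.7. Proofs of Theorems 3.2 and 3.3

*Theorem 3.2.* The sufficiency argument of Section A.4 gives $\mu_s\triangleleft P_*^s$ for $s=\max n_i$. So (2.1) and (A.1) transfer as in Section A.1.

Let $W_i$ be $n_i^{-1/2}$ times the sum of $f$ over the $i$th permuted sample. Let $\mathcal H$ be the orthogonal complement of $(\sqrt{n_1},\ldots,\sqrt{n_k})$. Then $T(Z_\Pi)$ is $1+o_P(1)$ times the squared norm of the projection of $W+o_P(1)$ onto $\mathcal H$.

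For any sequence of unit vectors $b\in\mathcal H$, we have $b\cdot W=\sum c_jf(Z_{\Pi(j)})$ with $\sum c_j=0$, $\sum c_j^2=1$ and $c_j^2\le1/\min n_i$. Hájek's theorem and the Cramér–Wold device give the result. ∎

*Theorem 3.3.* Denote the two sequences by $X$ and $Y$. As in the coupling of [5], interleave them according to i.i.d. Bernoulli$(p)$ labels, which yields an i.i.d. sequence $V$ from the mixture. Let $\Delta_r$ be the sum of the absolute remainders in (2.1). For $\varepsilon>0$, put

$$
\Psi_J=\Pr\Big\{\sup_{r\ge J}\Delta_r(V)>\varepsilon\Bigm|X,Y\Big\}.
$$

By assumption, $\|\Psi_J\|_2\to0$. Let $\mathcal E_{m,n}$ average over permutations of $X_1,\ldots,X_m$ and, separately, of $Y_1,\ldots,Y_n$. Two applications of Doob's inequality for reverse martingales give $\|\sup_{m,n}\mathcal E_{m,n}\Psi_J\|_2\le4\|\Psi_J\|_2$.

For $r\in\{m,n\}$, the label pattern of a permuted sample has the law of the first $r$ of $N$ Bernoulli labels, conditioned on their total being $m$. Its likelihood ratio to the unconditioned law is at most

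$$
\frac{\max_j\Pr\{\operatorname{Bin}(N-r,p)=j\}}{\Pr\{\operatorname{Bin}(N,p)=m\}}\le C,
$$

by (1.1) and the local limit theorem. Given the pattern, the observations are drawn uniformly without replacement within each sample. So for $r\ge J$,

$$
\Pr\{\Delta_r(Z_{\Pi(1)},\ldots,Z_{\Pi(r)})>\varepsilon\mid Z\}\le C\,\mathcal E_{m,n}\Psi_J .
$$

Letting $N\to\infty$ and then $J\to\infty$ shows that the left side tends to zero almost surely. By the strong law, (A.1) holds almost surely for $y_j=f(Z_j)$. The argument of Section A.1 now applies to almost every realization. ∎
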